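# The width of the Cauchy fixed point of the hierarchical Anderson model at weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fixed point reached by the renormalized potentials of the hierarchical Anderson model, at the band edge of the pure model and for Gaussian disorder of small strength $W$. For every hopping exponent $\alpha>1$ it is a Cauchy law of positive width $\gamma$, and the three regimes reported in earlier work correspond to three asymptotic laws for $\gamma$. For $\alpha>2$ we obtain a power of $W$ times a log-periodic function. For $1<\alpha\le2$ we obtain the sharp exponential rate, given by a variational problem in a gap of the pure spectrum. For every $1<\alpha<2$, the exponential smallness of $\gamma$ is interrupted by an asymptotically geometric sequence of resonant disorder strengths, where $\gamma$ is of order $W^{\alpha/(\alpha-1)}$. We find the height and the line shape of these resonances. All results are proved.

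## I. INTRODUCTION

Weak disorder is the most delicate regime of Anderson localization [1], because the effects that invalidate perturbation theory can be exponentially rare. The hierarchical Anderson model (HAM) of Bovier [2] is a natural place to study them. Its hopping decays with a tunable power $\alpha$ of the distance, which sets the spectral dimension $d_s=2/(\alpha-1)$. Its renormalization reduces to an exact recursion for one random variable, and this recursion preserves the Cauchy family [3].

Metz, Leuzzi and Parisi [4] studied the recursion at the pure band edge, following numerical indications of extended states [5]. From perturbation theory and simulations of large finite populations, they reported a delta peak as the fixed point for $\alpha<3/2$, a Cauchy law for $\alpha>2$, and coexistence of the two in between.

On the rigorous side, von Soosten and Warzel [8], extending Refs. [6,7], proved that the spectrum is pure point for all $\alpha>1$. They also proved dynamical localization under a growth bound on the renormalized densities, which they verified for Gaussian disorder when $\alpha>3/2$. Kuttruf and Müller [9] established Lifshitz tails at the edge of the disordered spectrum. Ferdinand and Gabriel [10] controlled the flow of a massive hierarchical Anderson equation in two dimensions, on an event of high probability. None of these works determines the fixed point or its dependence on $W$.

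Here we solve this problem. A preliminary step shows that the limit is always a Cauchy law. Our main result is the behaviour of its width as $W\to0$:

| Range | Away from resonances | At the resonances |
|---|---|---|
| $1<\alpha<3/2$ | $\ln(1/\gamma)\sim\mathcal A(0)/W^2$ | $\gamma\sim C_\alpha W^{\alpha/(\alpha-1)}$ |
| $3/2\le\alpha<2$ | $\ln(1/\gamma)\asymp W^{-(d_s-2)}$, with log-periodic amplitude | $\gamma\sim C_\alpha W^{\alpha/(\alpha-1)}$ |
| $\alpha=2$ | a power of $W$ with oscillating exponent | $\gamma=W^{2+o(1)}$ |
| $\alpha>2$ | $\gamma\asymp W^{4/(4-d_s)}$, with log-periodic amplitude | (no separate regime) |

The constants and amplitudes are identified below. The resonances arise because the second-order energy shift computed in Ref. [4] sweeps across the pure levels as $W$ decreases.

Several ideas are borrowed. Mixtures of Cauchy laws were used for this model in Refs. [6,7], and Ref. [11] explains why such laws are typical of resolvents. The optimal fluctuation method goes back to Ref. [12]. Reference [13] makes it rigorous for the lowest eigenvalues of white-noise Schrödinger operators in dimension at most three. Our problem differs in that the energy lies between pure levels, all spectral dimensions occur, and a density must be controlled pointwise through infinitely many renormalization steps.

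Section II defines the model, and Sec. III treats the flow equations and states the main theorem. Section IV proves it for $\alpha\le2$. Section V treats $\alpha>2$ and derives the table, and Sec. VI contains final remarks.

## II. THE HIERARCHICAL ANDERSON MODEL

A block of level $\ell$ is a set $\{(r-1)2^\ell+1,\dots,r2^\ell\}$. Let $\Pi_\ell$ be the projection that averages over these blocks, and let $Q_\ell=\Pi_\ell-\Pi_{\ell+1}$. The Hamiltonian is
$$\mathcal H=\varepsilon+J\sum_{p\ge1}2^{-\alpha(p-1)}(2^p\Pi_p-1),$$
with independent centred Gaussian $\varepsilon_i$ of variance $W^2$. Put $c=\alpha-1$ and choose the energy unit so that $2J=1-2^{-c}$. If $E_\infty$ is the upper edge of the pure spectrum, then
$$E_\infty-\mathcal H=T+V,\qquad T=\sum_{\ell\ge0}a_\ell Q_\ell,\qquad a_\ell=2^{-c\ell},\qquad V=-\varepsilon .$$
The average of $V$ over a block of level $\ell$ has standard deviation $\sigma_\ell=W2^{-\ell/2}$. We denote its density by $\phi_\ell$.

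For a real symmetric operator $X$, define the norm $K(X)=\sup_f|\langle f,Xf\rangle|/\|f\|_{4/3}^2$. The rate in our main result is the action
$$\mathcal A(M)=\frac1{2K_M^2},\qquad K_M=K\Big(\sum_{\ell\ge0}\frac{Q_\ell}{a_\ell-M}\Big),\tag{1}$$
with $\mathcal A(a_\ell)=0$.

Two elementary facts about $K$ will be used. First, if $X$ is block diagonal at level $\ell$ and $|X_{ij}|\le h2^{-\ell}$, Hölder's inequality gives
$$K(X)\le h2^{-\ell/2}.\tag{2}$$
Together with Haar test functions, this yields
$$\max_\ell q_\ell\le K_M\le\sum_\ell q_\ell,\qquad q_\ell=\frac{2^{-(\ell+1)/2}}{|a_\ell-M|}.\tag{3}$$
Second, if a symmetric matrix $H$ is invertible and $H+U$ is singular for a potential $U$, the Birman–Schwinger argument and Hölder's inequality give
$$1\le\big\||U|^{1/2}H^{-1}|U|^{1/2}\big\|\le K(H^{-1})\|U\|_2.\tag{4}$$

We also use Gaussian concentration [14]. A 1-Lipschitz function of a standard Gaussian vector deviates from its mean, or from its median, by more than $s$ in a given direction with probability at most $e^{-s^2/2}$.

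Below, $C$ and $b$ denote large and small positive constants, independent of $W$, which may change from line to line.

## III. THE RENORMALIZATION FLOW EQUATIONS

### A. Exact identities

At energy $E_\infty$ the flow of Refs. [3,4] reads
$$\mu^{(\ell+1)}=\frac{2\mu\mu'}{\mu+\mu'}+2J2^{-c\ell},\qquad\mu^{(0)}=\varepsilon-1,$$
where $\mu,\mu'$ are independent copies of $\mu^{(\ell)}$. Set $x_\ell=-a_\ell-\mu^{(\ell)}$. Each block then carries a variable $x_B$, equal to $V_i$ for a single site. If $B$ has two halves of level $\ell$, with variables $x$ and $x'$, then
$$x_B=F_\ell(x,x')=S-\frac{D^2}{d_B},\qquad S=\frac{x+x'}2,\quad D=\frac{x-x'}2,\quad d_B=a_\ell+S.\tag{5}$$
Equivalently, $a_\ell+x_B$ is the harmonic mean of $a_\ell+x$ and $a_\ell+x'$. Let $\rho_\ell$ be the density of $x_\ell$.

*Backward formula.* Put $v=t+a_\ell$ and $g=1/(a_\ell+x')$. The solution $x$ of $F_\ell(x,x')=t$ is
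$$t^*=-a_\ell+\frac v{2-vg}.\tag{6}$$
The two numbers $v/(a_\ell+x)$ and $v/(a_\ell+x')$ add up to 2, so almost surely exactly one of them is below 1. By symmetry and a change of variables,
$$\rho_{\ell+1}(t)=\mathbb E\big[(1-vg/2)^{-2}\rho_\ell(t^*);\ vg<1\big].\tag{7}$$
On $\{vg<1\}$ the weight is at most 4, and **$t^*$ lies between $-a_\ell$ and $t$**.

*Resolvent.* On a block $\Lambda$ of level $L$, let $T_\Lambda=\sum_{\ell<L}a_\ell Q_\ell$ and $H_t(V)=T_\Lambda+V-t\Pi_L$. Put $\psi_B=1$ for a site, and
$$\psi_B=(1-D/d_B)\psi_{B_1}+(1+D/d_B)\psi_{B_2},\qquad\chi_B=\psi_{B_1}-\psi_{B_2}\tag{8}$$
for a block with halves $B_1,B_2$. By induction, $\psi_B$ has average 1 on $B$ and $(T_B+V)\psi_B=x_B1_B$. Hence
$$H_t\chi_B=(a_\ell+x)1_{B_1}-(a_\ell+x')1_{B_2}.$$
The functions $\chi_B$ and $\psi_\Lambda$ therefore diagonalize the quadratic form of $H_t$, and they are unitriangular with respect to the Haar basis. Thus
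$$H_t^{-1}=\sum_{B}\frac{|\chi_B\rangle\langle\chi_B|}{|B|\,d_B}+\frac{|\psi_\Lambda\rangle\langle\psi_\Lambda|}{|\Lambda|(x_\Lambda-t)},\qquad\det H_t=(x_\Lambda-t)\prod_Bd_B,\tag{9}$$
where $B$ runs over the blocks in $\Lambda$ of positive level.

*Gaussian averaging.* Write $V=V^\perp+\bar V$, where the average $\bar V$ over $\Lambda$ is independent of $V^\perp$. Let $\varphi=|\Lambda|^{-1/2}1_\Lambda$. By (9),
$$\langle\varphi,(H_t(V^\perp)+\tau)^{-1}\varphi\rangle=\frac1{x_\Lambda(V^\perp+\tau)-t}.$$
The residues at the roots $\tau$ of $x_\Lambda(V^\perp+\tau)=t$ are the spectral weights of $\varphi$. Consequently
$$\rho_L(t)=\mathbb E\sum_{\rm roots}\frac{\phi_L(\tau)}{\partial_\tau x_\Lambda}=\mathbb E\langle\varphi,\phi_L(H_t(V^\perp))\varphi\rangle,\qquad\sum_{\rm roots}\frac1{\partial_\tau x_\Lambda}=1.\tag{10}$$
Writing $\phi_L$ as a Fourier integral and using $\|\partial_te^{isH_t}\|\le|s|$, we get
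$$\rho_L\le(2\pi\sigma_L^2)^{-1/2},\qquad|\rho_L'|\le\sigma_L^{-2}.\tag{11}$$
The first bound is the growth rate behind the threshold $\alpha>3/2$ of Ref. [8]. It remains true when any deterministic potential is added to $V$.

### B. The fixed point

For $\operatorname{Im}w>0$ let $P_w(x)=\operatorname{Im}w/(\pi|x-w|^2)$. We identify $\mathbb R\cup\{\infty\}$ with the unit circle through $\zeta(x)=(x-i)/(x+i)=e^{i\theta}$.

**Proposition 1.** *Let $\rho_0$ be a law whose density on the circle is smooth, and positive at all finite $x$. Then $\rho_\ell\to P_w$ uniformly for some $w$ with $\operatorname{Im}w>0$. Moreover, $w$ depends continuously on $\rho_0$ in the $C^\infty$ topology.*

*Proof.* In the variable $\zeta$, the map $F_0$ is holomorphic on the bidisc, bounded by 1, and zero at the origin. The Taylor coefficients of its $p$th power therefore have total degree at least $p$, and their squared moduli sum to at most 1. So the Fourier coefficients satisfy
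$$|\hat\rho_1(p)|^2\le\sum_{i,j\ge0,\ i+j\ge p}|\hat\rho_0(i)\hat\rho_0(j)|^2.$$
Thus $\rho_1$ is smooth and depends continuously on $\rho_0$. It is positive on the whole circle, since in the variable $1/(a_0+x)$ it is a convolution, and $\rho_1(-a_0)=\rho_0(-a_0)$ by (7).

Next we write $\rho_1$ as a mixture of Cauchy laws, that is, of Poisson kernels. Let its density on the circle be $1+\sum_{p\ge1}\operatorname{Re}(f_pe^{ip\theta})$. The function $2|f_p|+\operatorname{Re}(f_pe^{ip\theta})$ is the Poisson integral, at radius $2^{-1/p}$, of the nonnegative function $2|f_p|+2\operatorname{Re}(f_pe^{ip\theta})$. Subtract these functions for all $p>p_0$. For large $p_0$ the remainder is a strictly positive trigonometric polynomial. It is the Poisson integral of another positive polynomial at a radius close to 1.

Define
$$\beta_t(w)=\frac{|w-t|^2}{\operatorname{Im}w},\qquad\beta_\infty(w)=\frac1{\operatorname{Im}w},\qquad\beta=\beta_0+\beta_\infty .$$
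At radius $2^{-1/p}$ we have $\beta\le Cp$. Hence $\rho_1=\mathbb EP_{w_1}$ with $\mathbb E\beta(w_1)<\infty$. Near a given $\rho_1$, this mixing measure depends continuously on the density, in total variation weighted by $\beta$.

The Cauchy family is stable under inversion and averaging, so $\rho_\ell=\mathbb EP_{w_\ell}$ with $w_{\ell+1}=F_\ell(w_\ell,w_\ell')$. In the variable $z=-1/(a_\ell+w)$, the map $F_\ell$ is the arithmetic mean. In the same variable, $\beta_t=|1+(a_\ell+t)z|^2/\operatorname{Im}z$ and $\beta_\infty=|z|^2/\operatorname{Im}z$ are convex. Therefore
$$\beta_t(F_\ell(w,w'))\le\tfrac12\beta_t(w)+\tfrac12\beta_t(w').\tag{12}$$

It follows that $\mathbb E\beta_t(w_\ell)$ is nonincreasing. Also, $\beta(w_\ell)$ is bounded by an average of copies of $\beta(w_1)$, so it is uniformly integrable. Since $\beta$ has compact sublevel sets, the laws of $w_\ell$ are tight.

The expected defect in (12), for the function $\beta$, tends to zero. At $a_\ell=0$ this function is strictly convex in $z$. By Fatou's lemma, every limit law is a point mass at some $w$. The relations $\beta_t(w)=\inf_\ell\mathbb E\beta_t(w_\ell)$ determine $w$. Finally, $\|P_{w_\ell}\|_\infty\le\beta(w_\ell)$ and uniform integrability give uniform convergence.

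Each $\beta_t(w)$ is an infimum of continuous functions of $\rho_0$, hence upper semicontinuous. Along a convergent sequence of initial laws the parameters thus stay in a compact set, and any limit point $w'$ has $\beta_t(w')\le\beta_t(w)$ for all real $t$. This means $P_{w'}\ge P_w$, so $w'=w$. ∎

The proof also shows that $\Gamma_\ell(t)=\mathbb E(w_\ell-t)^{-1}$ satisfies, for $\ell\ge1$,
$$\operatorname{Re}\Gamma_\ell(t)={\rm PV}\!\int\frac{\rho_\ell(x)\,dx}{x-t},\qquad\Gamma_{\ell+1}(-a_\ell)=\Gamma_\ell(-a_\ell),\qquad\Gamma_\ell(-a_\ell)\to\frac1w.\tag{13}$$

### C. Main result

Proposition 1 applies to the Gaussian. So $\mu^{(\ell)}$ converges in law to a Cauchy variable with centre $\mu_*=-\operatorname{Re}w$ and width $\gamma=\operatorname{Im}w>0$.

For $1<\alpha\le2$ define
$$M_0=\frac{W^2}{2-2^c}\quad(\alpha<2),\qquad M_0=W^2\log_2(1/W)\quad(\alpha=2).$$
Let $n$ be the integer with $2^{-c/2}\le M_0/a_n<2^{c/2}$, and let $-M$ be the median of $x_n$. Put
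$$\kappa=\frac{\sigma_n}{a_n},\qquad\lambda=\ln\frac1\kappa,\qquad u=\frac{a_n-M}{\sigma_n}.$$
Here $\kappa\asymp W^{1/c-1}$ for $\alpha<2$, and $\kappa\asymp|\ln W|^{-1/2}$ for $\alpha=2$. The number $u$ is the detuning from the nearest pure level.

**Theorem.** *Let $W\to0$.*

*(a) If $1<\alpha\le2$, then $\mu_*\sim M\sim M_0$, and, with no exceptional values of $W$,*
$$\gamma=\frac{\sqrt\pi}2\,\sigma_n\exp\Big\{-(1+o(1))\frac{\mathcal A(M)}{W^2}+o(1)\Big\}.\tag{14}$$
*More precisely, uniformly in the window $|u|\le\lambda^2$,*
$$\gamma\sim\gamma_0:=\frac{\sqrt\pi}2\,\sigma_ne^{-u^2}.\tag{15}$$

*(b) If $\alpha>2$, there is a continuous positive function $\Psi$, with $\Psi(2^{\alpha-3/2}W)=\Psi(W)$, such that*
$$\gamma=W^{4/(4-d_s)}\big(\Psi(W)+o(1)\big).$$

## IV. WEAK DISORDER ANALYSIS FOR $1<\alpha\le2$

### A. The Gaussian part of the flow

Put $r_\ell=\lambda^4\sigma_\ell\sqrt{1+n-\ell}$ for $\ell\le n$. Then
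$$r_\ell/a_\ell\le\kappa^b2^{-b(n-\ell)}.\tag{16}$$
Indeed, for $c>1/2$ we have $\sigma_\ell/a_\ell=\kappa2^{-(c-1/2)(n-\ell)}$. For $c\le1/2$ we have $\sigma_\ell/a_\ell\le W$, while $\kappa2^{-n}$ is comparable to a power of $W$.

**Lemma 2.** *There are numbers $m_\ell$ with $m_0=0$, $0\le m_\ell-m_{\ell+1}\le C\sigma_\ell^2/a_\ell$ and $m_n\sim-M_0$, such that the following holds for a block $\Lambda$ of level $\ell\le n$.*

*(i) For $\lambda\le s\le\lambda^4$, with probability at least $1-Ce^{-s^2/4}$, every block $B\subseteq\Lambda$, of any level $i$, obeys $|x_B-m_i|\le s\sigma_i\sqrt{1+n-i}$.*

*(ii) Outside a set of $V^\perp$ of probability $e^{-\lambda^7}$, and for all $|\tau|\le\lambda^4\sigma_\ell/8$, no $d_B$ vanishes at $V^\perp+\tau$, and*
$$x_\Lambda(V^\perp+\tau)=m_\ell+\tau+O(\kappa^b\sigma_\ell),\qquad\partial_\tau x_\Lambda=1+O(\kappa^b).$$

*(iii) For all $x$, $\rho_\ell(x)=(1+O(\kappa^b))\phi_\ell(x-m_\ell)+O(\sigma_\ell^{-1}e^{-\lambda^7})$.*

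*In particular, $M=-m_n+O(\kappa^b\sigma_n)$.*

*Proof.* Define a truncated flow $\tilde x_B$, with mean $m_i$ at level $i$, as follows. In the term $D^2/d_B$ of (5), and only there, replace both arguments by their projections onto $[m_i-r_i,m_i+r_i]$.

Suppose that $0\le-m_i\le2^{c/4}M_0$ for all $i\le\ell$, where $\ell<n$. Then $|m_i|\le2^{-c/4}a_i$, so the truncated denominators exceed $ba_i$. Both partial derivatives of step $i$ equal $\frac12+O(r_i/a_i)$. By (16), up to level $\ell+1$,
$$\partial\tilde x_B/\partial V_y=|B|^{-1}(1+O(\kappa^b)),\qquad y\in B.$$
For a block of level $i$ with average $\bar V_B$, Gaussian concentration gives
$$\mathbb P(|\tilde x_B-m_i|>s\sigma_i)\le2e^{-s^2/4},\qquad\mathbb P(|\tilde x_B-m_i-\bar V_B|>s\kappa^b\sigma_i)\le2e^{-s^2/2}.\tag{17}$$
The truncated $D^2$ therefore has mean $(1+o(1))\sigma_i^2/2$, and
$$m_i-m_{i+1}=(1+o(1))\frac{\sigma_i^2}{2a_i}\big(1+O(M_0/a_i)\big).$$
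Now $\sum_{i<n}\sigma_i^2/(2a_i)\sim M_0$ and $\sum_{i<n}\sigma_i^2/a_i^2\to0$. This closes the induction and gives $m_n\sim-M_0$.

A union bound in (17), over at most $2^{n-i}$ blocks of level $i$, proves (i) for $\tilde x$. On that event no truncation acts, so $x=\tilde x$.

For (ii), take $s=\lambda^4/8$. Intersect the event of (i) with $|\bar V|\le s\sigma_\ell$ and with $|\tilde x_\Lambda-m_\ell-\bar V|\le s\kappa^b\sigma_\ell$. Replacing $\bar V$ by any $|\tau|\le s\sigma_\ell$ moves every $\tilde x_B$ by at most $3s\sigma_\ell$, so the truncations stay inactive. This gives (ii), with powers of $\lambda$ absorbed by decreasing $b$.

For (iii), use (10). When (ii) holds and $|x-m_\ell|\le s\sigma_\ell/2$, there is exactly one root with $|\tau|\le s\sigma_\ell$, and it gives the main term. The other roots have total weight at most 1 and contribute at most $\phi_\ell(s\sigma_\ell)$. For larger $|x-m_\ell|$, every root has $|\tau|\ge s\sigma_\ell/3$. The estimate on the median follows from (ii). ∎

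### B. From level $n$ to the fixed point

In this subsection and the next we measure energies in units of $a_n$. Thus $\sigma_n=\kappa$ and $M\ge2^{-c/2}-o(1)$. For $\ell>n$ let
$$I_\ell=[-h_\ell,h_\ell],\qquad h_\ell=2^{-3c/4-c(\ell-n-1)/3},\qquad Y_\ell=\sup_{I_\ell}\rho_\ell .$$
These intervals are nested, they stay away from $-M$, and $a_\ell\le2^{-c/4}h_\ell$. We write $e_\ell=2^{-b(\ell-n)}$.

We first record two facts. The first is that, for each fixed $k\ge0$,
$$x_{n+k}+M\to0\quad\text{in probability}.\tag{18}$$
For $k=0$ this is Lemma 2. At the next step, $|D|\le\lambda\kappa$ and $|d_B|\ge\kappa^{3/2}$ with probability tending to one, by Lemma 2 and (11). At later steps $d_B$ stays away from zero.

The second fact is
$$Y_{n+1}\le\kappa^{1/2}.\tag{19}$$
To see it, use (7) at level $n$ with $t\in I_{n+1}$, so that $b\le v\le2$. Put $y=1+x_n$ and $y^*=1+t^*=vy/(2y-v)$. The weight is $4y^2/(2y-v)^2$, and the domain is $\{y<0\}\cup\{y>v\}$.

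By Lemma 2 and (11), the part where $x_n$ or $t^*$ is farther than $\lambda^3\kappa$ from $m_n$ contributes $O(\kappa^{-1}e^{-\lambda^6/4})$. In the remaining part $y>v$ is impossible, so $y<0<y^*$ and $|y|\le2\lambda^3\kappa$. This part contributes at most $C\lambda^6\kappa$, which proves (19).

**Lemma 3.** *For small $W$ and all $L-n$ larger than a constant,*
$$(1-Ce_L)\inf_{I_L}\rho_L\le P_w(0)\le(1+Ce_L)\sup_{I_L}\rho_L.\tag{20}$$
*Moreover $w=-M+o(1)$, and hence $\gamma=\pi|w|^2P_w(0)\sim\pi M^2P_w(0)$.*

*Proof.* The backward map in (7) keeps each $I_i$ invariant at all levels from $i$ on. So $\sup_{I_i}\rho_\ell\le4^{\ell-i}Y_i$ for $n<i\le\ell$.

Assume inductively that $Y_i\le1$ for $i\le\ell$. Choose $i=\ell-\lfloor\epsilon(\ell-n)\rfloor$, with $\epsilon$ a small constant. Then
$$\mathbb P(x_\ell\in I_i)\le2h_i4^{\ell-i}\le Ce_\ell .$$
Outside this event, $|vg|\le Ch_\ell/h_i\le Ce_\ell$ simultaneously for all $t\in I_\ell$. The total weight in (7) is therefore $1+O(e_\ell)$, and
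$$(1-Ce_\ell)\inf_{I_\ell}\rho_\ell\le\rho_{\ell+1}(t)\le(1+Ce_\ell)Y_\ell,\qquad t\in I_\ell .$$
Since $e_\ell$ is summable, (19) gives $Y_\ell\le C\kappa^{1/2}$ for all $\ell>n$, which closes the induction. Iterating from $L$ proves (20).

To locate $w$ we need some regularity. Let $O_\ell(h)$ be the modulus of continuity of $\rho_\ell$ on $I_\ell$. When $|vg|\le1/2$, the map (6) has derivative at most 1. The preceding estimates then give $O_{\ell+1}(h)\le O_\ell(h)+Ce_\ell$. Iterate this back to level $n+\lceil c(\ell-n)/6\rceil$ and apply (11) there. The oscillation $o_\ell$ of $\rho_\ell$ on $I_\ell$ satisfies
$$o_\ell\le C\min(\kappa^{1/2},\kappa^{-2}e_\ell),\quad\text{so that}\quad o_\ell\le C\kappa^be_\ell$$
after decreasing $b$.

Interpolating with (11), for small $\epsilon>0$ and $x,t\in I_\ell$,
$$|\rho_\ell(x)-\rho_\ell(t)|\le o_\ell^{1-\epsilon}\big(\kappa^{-2}2^{\ell-n}|x-t|\big)^\epsilon\le C\kappa^be_\ell|x-t|^\epsilon .$$
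Let $\ell-n$ be large enough that $a_{\ell-1}\le h_\ell/2$. For $|t|\le a_{\ell-1}$, the principal value over $I_\ell$ in (13) is then $O(\kappa^be_\ell+Y_\ell|t|/h_\ell)$. Thus
$$\operatorname{Re}\Gamma_\ell(t)=\mathbb E\big[(x_\ell-t)^{-1};\ x_\ell\notin I_\ell\big]+O(\kappa^be_\ell).\tag{21}$$
Comparing $t=-a_\ell$ with $t=-a_{\ell-1}$ and using (13), we find
$$|\operatorname{Re}\Gamma_\ell(-a_\ell)-\operatorname{Re}\Gamma_{\ell-1}(-a_{\ell-1})|\le Ca_\ell/h_\ell^2+Ce_\ell\le Ce_\ell .$$
Sum over $\ell>L$, and evaluate (21) at level $L$ by (18). For fixed $L-n$ this gives
$$\operatorname{Re}(1/w)=(a_L-M)^{-1}+o(1)+O(e_L).$$
Also $\operatorname{Im}(1/w)=-\pi P_w(0)=O(\kappa^{1/2})$. Let $W\to0$ and then $L-n\to\infty$. ∎

This proves $\mu_*\sim M\sim M_0$, and it reduces the width to an estimate of $\rho_L$ on $I_L$.

### C. The resonances

Let $|u|\le\lambda^2$ and return to the proof of (19). In the main part, $y^*=-y+O(\lambda^6\kappa^2)$, and Lemma 2(iii) applies to both densities. Uniformly for $t\in I_{n+1}$,
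$$\rho_{n+1}(t)\sim\frac4{v^2}\int_{-\infty}^0y^2\phi_n(y-u\kappa)\phi_n(y+u\kappa)\,dy=\frac{\kappa e^{-u^2}}{2\sqrt\pi\,v^2}\sim\frac{\gamma_0}{\pi(t+M)^2}.$$
The discarded part is negligible because $\gamma_0\ge b\kappa e^{-\lambda^4}$.

This profile survives any fixed number of further steps. By (18), we may replace $g$ in (7) by $1/(a_\ell-M)$. For this value, $vg<1-b$ on $I_{n+1}$, and
$$t^*+M=\frac{t+M}{1-vg/2},$$
so the weight exactly restores the factor $(t+M)^{-2}$. Hence $\rho_L=(1+o(1)+O(h_L))\gamma_0/(\pi M^2)$ on $I_L$, for fixed $L-n$. Lemma 3 now gives (15).

By (3) and (16), for all $u\ne0$,
$$WK_M=\frac1{\sqrt2\,|u|}+O(\kappa^b).\tag{22}$$
Thus $\mathcal A(M)/W^2=u^2+o(1)$ in the window, and (14) holds there.

### D. Optimal fluctuations

Now let $|u|>\lambda^2$, and return to the original units. By (22), $\mathcal A(M)/W^2\ge b\lambda^4$. Errors of order $\lambda^2$ in $\ln\gamma$ are therefore negligible.

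Fix a large $k$, a block $\Lambda$ of level $L=n+k$, and $t\in I_L$. All estimates are uniform in $t$. We shall prove
$$\ln\big(M\rho_L(t)\big)=-\big(1+O(2^{-k/2})+o(1)\big)\,\mathcal A(M)/W^2.\tag{23}$$
Together with Lemma 3, and since $k$ is arbitrary, this gives (14).

*The typical resolvent.* On $\Lambda$ let
$$G^0=\sum_{\ell<L}\frac{Q_\ell}{a_\ell-M}-\frac{\Pi_L}{M+t}.$$
By (2) and (3), $K(G^0)=(1+O(2^{-k/2}))K_M$. Let $\mathcal G$ be the event that Lemma 2(i) holds with $s=\lambda$ in all blocks of level $n$ in $\Lambda$. Its probability tends to one. We claim that on $\mathcal G$
$$K\big(H_t(V)^{-1}-G^0\big)=o(K_M).\tag{24}$$

Consider a block whose halves have level $\ell<n$. By (8) and (16), $\chi_B$ differs pointwise from the Haar function with values $\pm1$ by $O(\kappa^b2^{-b(n-\ell)})$. The relative difference between $d_B$ and $a_\ell-M$ is at most $C(r_\ell+|m_\ell+M|)/a_\ell$. By Lemma 2, these errors sum over $\ell<n$ to $O(\kappa^b)$.

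For $\ell=n$ we have $|D|\le\lambda\sigma_n$ and $d_B=\sigma_n(u+O(\lambda))$. The relative error in $d_B$ and the ratio $D/d_B$ are both $O(1/\lambda)$, and $x_B=-M+O(\lambda\sigma_n)$. The remaining levels, finite in number, have errors $o(1)$, as does the last term of (9).

By (2), each level contributes to (24) at most $Cq_\ell\le CK_M$ times its relative error. This proves the claim. From now on let $\epsilon=C2^{-k/2}$.

*Upper bound.* Let $Z$ be the set of potentials for which $H_t$ is singular. By (4) and (24), the $\ell^2$ distance from $V$ to $Z$ has median at least $(1-\epsilon)/K_M$.

In (10), the sum over roots is at most $\phi_L(\tau_0)$, where $\tau_0$ is the root closest to zero. Moreover,
$$\phi_L(\tau_0)\le\sigma_L^{-1}\,\mathbb P\big(|\bar V-\tau_0|\le\sigma_L\mid V^\perp\big).$$
A constant potential of height $\sigma_L$ on $\Lambda$ has norm $W$. Gaussian concentration for the distance function gives
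$$\rho_L(t)\le\frac{\mathbb P({\rm dist}(V,Z)\le W)}{\sigma_L}\le\frac1{\sigma_L}\exp\Big\{-\frac12\Big(\frac{1-\epsilon}{WK_M}-1\Big)^2\Big\}.$$
Since $M/\sigma_L=e^{O(\lambda)}$, this is the upper bound in (23).

*Lower bound.* Put $j=0$ if $\alpha<2$, and $j=n-\lceil5\lambda\rceil$ if $\alpha=2$. Call the blocks of level $j$ cells. Their number $N=2^{L-j}$ tends to infinity and is at most $e^{C\lambda}$.

Choose $f$ with $\|f\|_{4/3}=1$ and $|\langle f,G^0f\rangle|\ge(1-\epsilon)K_M$. If $\alpha=2$, we may take $f$ constant on blocks of level $n-k$. Indeed, $\Pi_{n-k}$ does not increase $\|f\|_{4/3}$, and it changes the form by at most $\sum_{\ell<n-k}q_\ell\le C2^{-k/2}K_M$. Define
$$U=-\frac{\operatorname{sgn}\langle f,G^0f\rangle}{(1-2\epsilon)K_M}\,|f|^{2/3},\qquad\|U\|_2=\frac1{(1-2\epsilon)K_M}.$$
This potential has one sign and takes a constant value $U_B$ on each cell $B$. For $\alpha=2$, we have $|U_B|\le C2^{k/2}M\le\sigma_j$.

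Test $|f|^{1/3}H_t(V)^{-1}|f|^{1/3}$ on the unit vector $\operatorname{sgn}(f)|f|^{2/3}$. By (24), on $\mathcal G$ this matrix has an eigenvalue with the sign of $\langle f,G^0f\rangle$ and modulus above $(1-2\epsilon)K_M$. Therefore $H_t(V+\tau U)$ is singular for some $\tau\in(0,1)$. Its eigenvalues are monotone in $\tau$, and it is almost surely invertible at both endpoints. So $H_t(V)$ and $H_t(V+U)$ have different numbers of negative eigenvalues.

Switch on $U$ one cell at a time. There are then a deterministic cell $B$ and a restriction $U'$ of $U$, vanishing on $B$, with the following property. With probability at least $1/(2N)$, the matrix $H_t(V+U'+\tau1_B)$ is singular for some $|\tau|\le|U_B|$.

Let $x^*$ be the value of $x_B$ that makes $x_\Lambda=t$. It depends only on the potential outside $B$, and it is obtained by iterating (6). In (9), the product of $x_\Lambda-t$ and the factors $d_{B'}$ with $B'\supsetneq B$ is affine in $x_B$, because $d_{B'}$ and $d_{B'}x_{B'}$ are affine in the variable of either half. Almost surely this product vanishes only at $x^*$, and the factors from blocks disjoint from $B$ are nonzero.

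The factors inside $B$ are absent if $j=0$. If $j>0$, Lemma 2(ii) shows that they do not vanish, outside an event of probability $o(1/N)$. In both cases $|\bar V_B|\le\lambda\sigma_j$ with probability $1-o(1/N)$. Apart from these exceptions, the singularity forces
$$|x^*-m_j|\le|U_B|+2\lambda\sigma_j.\tag{25}$$

We also need a Jacobian bound. By (11), which holds for the shifted potential, all $L-j$ numbers $g$ in the iteration of (6) satisfy $|g|\le N^2/\sigma_L$ with probability $1-o(1/N)$. In units of $a_n$, each step is then a Möbius map whose matrix has determinant 2 and entries at most $e^{C\lambda}$. There are $O(\lambda)$ steps, so
$$|\partial x^*/\partial t|\ge e^{-C\lambda^2}.\tag{26}$$

Let $\mathcal E$ be the set of potentials outside $B$ for which (25) and (26) hold. We have shown that $\mathbb P(V+U'\in\mathcal E)\ge1/(4N)$. Also, $\langle V,U'\rangle\le\lambda W\|U'\|_2$ with probability $1-o(1/N)$. The Gaussian change of measure gives
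$$\mathbb P(V\in\mathcal E)\ge\frac1{8N}\exp\Big\{-\frac{\|U'\|_2^2}{2W^2}-\frac{\lambda\|U'\|_2}W\Big\}.$$
On $\mathcal E$ we have $\rho_j(x^*)\ge\frac12\phi_j(|U_B|+2\lambda\sigma_j)$. For $j=0$ this is immediate, and for $j>0$ it follows from Lemma 2(iii).

Finally, $\rho_L(t)\ge\mathbb E[\rho_j(x^*)|\partial x^*/\partial t|]$. Equality holds for almost every $t$ by a change of variables, and Fatou's lemma extends the inequality to every $t$. Since $|U_B|/\sigma_j=\|U1_B\|_2/W$ and $U'$ vanishes on $B$,
$$\rho_L(t)\ge\frac1{\sigma_j}\exp\Big\{-\frac{\|U\|_2^2}{2W^2}-\frac{3\lambda\|U\|_2}W-C\lambda^2\Big\}.$$
As $\|U\|_2/W\ge b\lambda^2$ and $M/\sigma_j=e^{O(\lambda)}$, this is the lower bound in (23). Part (a) is proved. ∎

## V. THE THREE REGIMES

### A. Scaling limit for $\alpha>2$

Here we choose $n$ so that $\kappa=\sigma_n/a_n\in[1,2^{c-1/2}]$, and again use units $a_n=1$. From level $n$ on, the flow is the original one started from $\rho_n$. We show that $\rho_n$ converges to a law covered by Proposition 1 whenever $n\to\infty$ and $\kappa$ converges.

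Let $\Lambda$ have level $n$. Couple all the models by writing $\bar V_B=\kappa\xi_B$ for a block of level $n-k$. Here $\xi_B$ is the average of one fixed white noise over the corresponding dyadic interval of length $2^{-k}$, and $k$ is called the depth. Fix $\nu\in(1/2,c/2)$. The variable
$$R=1+2^{c-1/2}\sup_B2^{-\nu k}|\xi_B|$$
has all moments.

Put $z_B=x_B(V+i)$. By (12), $\operatorname{Im}z_B\ge1$. Merging two blocks of depth $k$ involves $a_{n-k}=2^{ck}$. Induction in (5), starting from the sites, gives
$$|z_B-\bar V_B-i|\le CR^22^{-(c-2\nu)k}\le1\qquad\text{for }k\ge k_0:=\lceil C(1+\ln R)\rceil.\tag{27}$$
Indeed, in this range $|S|,|D|\le2R2^{\nu k}\le2^{ck}/2$, so each step adds at most $8R^22^{-(c-2\nu)k}$. At depth $\min(k_0,n)$ we thus have $\beta(z_B)\le CR^C$. By (12),
$$\beta(z_\Lambda)\le CR^C.\tag{28}$$

In the range (27), a step has Lipschitz constant $1+CR2^{-(c-\nu)k}$ in the maximum norm, and the product of these constants is bounded. Comparing two models at a large fixed depth by (27), we see that the $z_B$ at depth $k_0$ form Cauchy sequences. The last $k_0$ steps are continuous, so $z_\Lambda$ converges almost surely.

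The function $\tau\mapsto\zeta(x_\Lambda(V^\perp+\tau))$ is analytic and bounded by 1 in the upper half-plane. Shifting the contour of the Gaussian integral gives, for $p\ge0$,
$$\hat\rho_n(p)=\mathbb E\Big[\zeta(z_\Lambda)^p\,\frac{\phi_n(\bar V+i)}{\phi_n(\bar V)}\Big].$$
The ratio has modulus $e^{1/(2\kappa^2)}$, and (28) gives $|\zeta(z_\Lambda)|\le1-bR^{-C}$. So the Fourier coefficients converge, and they decay faster than any power of $p$, uniformly in $n$. Thus $\rho_n$ converges in $C^\infty$.

For positivity, let $\omega$ be the spectral measure of $H_t(V^\perp)$ in the vector $\varphi$. Then
$$\int\frac{d\omega(s)}{(s+\bar V)^2+1}=\frac1{\beta_t(z_\Lambda)}.$$
On the event $R\le C$, which has probability at least $1/2$, (28) forces $\omega$ to give a fixed positive mass to a fixed bounded interval. By (10), $\rho_n(t)$ is bounded below uniformly in $n$, for each real $t$.

Proposition 1 now shows that $\gamma/a_n$ converges to a positive limit depending only on $\lim\kappa$. Since this holds along every such sequence, the limit is continuous in $\kappa$ and the convergence is uniform. In the original units,
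$$a_n=(W/\kappa)^{2c/(2c-1)},\qquad\frac{2c}{2c-1}=\frac4{4-d_s}.$$
The two endpoints of the interval of $\kappa$ describe the same values of $W$, so the amplitude extends to a continuous log-periodic function. This proves part (b). ∎

### B. Evaluation of the action for $\alpha\le2$

Put $s=M_0/a_n$, so that $M/a_n=s+o(1)$. We say that $W$ stays away from the resonances if $|s-1|$ is bounded below. In that case $|a_\ell-M|\ge b\max(a_\ell,a_n)$ for all $\ell$.

*The range $1<\alpha<3/2$.* The series in (3) converges at $M=0$, so $0<\mathcal A(0)<\infty$. Away from the resonances, (2) and dominated convergence give $K_M\to K_0$. Hence
$$\ln(1/\gamma)\sim\mathcal A(0)/W^2 .$$
The constant $K_0$ is the optimal constant in the hierarchical Sobolev inequality $\|\psi\|_4^2\le K_0\langle\psi,T\psi\rangle$, by duality.

*The range $3/2\le\alpha\le2$.* Test functions that are constant on pairs of sites give $K_{sa_{n+1}}\ge2^{c-1/2}K_{sa_n}$. So $2^{n/2}a_nK_{sa_n}$ is nondecreasing in $n$.

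It is also bounded for $s\ne1$. For $c>1/2$ this follows from (3). For $c=1/2$, the kernel of $(T-M)^{-1}$ is at most $C(1+|i-j|)^{-1/2}$. Such a kernel has finite norm $K$, by the discrete Hardy–Littlewood inequality [15].

By (2), these functions of $s$ are locally Lipschitz away from $s=1$, uniformly in $n$. Therefore
$$\Phi(s)=\lim_{n\to\infty}2^{-n}a_n^{-2}\mathcal A(sa_n)$$
exists locally uniformly, and is continuous and positive for $s\ne1$. Away from the resonances, (14) becomes
$$\ln\frac1\gamma\sim\frac{\Phi(s)}{W^2}\Big(\frac{M_0}s\Big)^{2-1/c}\asymp W^{-(d_s-2)}\qquad(3/2\le\alpha<2),$$
$$\gamma=W^{\,2+\Phi(s)/(s\ln2)+o(1)}\qquad(\alpha=2).$$
For $\alpha<2$, the variable $s$ is periodic in $\ln W$ with period $(c/2)\ln2$.

*The resonances.* At fixed $n$, the median $-M$ is continuous in $W$, because $\rho_n$ is positive. Since $M\sim M_0$, for each large $n$ there is a value $W_n$ with $M=a_n$. For $1<\alpha<2$, (15) gives
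$$W_n\sim\sqrt{2-2^c}\;2^{-cn/2},\qquad\gamma(W_n)\sim\frac{\sqrt\pi}2\,(2-2^c)^{-1/(2c)}\,W_n^{\alpha/(\alpha-1)}.$$
For $\alpha=2$ it gives $\gamma(W_n)\sim\frac{\sqrt\pi}2W_n^2\sqrt{\log_2(1/W_n)}$. This completes the table of Sec. I.

## VI. FINAL REMARKS

The thresholds $\alpha=3/2$ and $\alpha=2$ found in Ref. [4] are real, but they do not separate different types of fixed point. They separate different laws for the width of one Cauchy fixed point. At $d_s=1$, the exponent $4/(4-d_s)$ reproduces the $W^{4/3}$ band-edge scale of the one-dimensional Anderson model [16].

The breakdown criterion of Ref. [4] compares the fluctuation $\sigma_\ell$ with $a_\ell$, and so finds no breakdown for $\alpha<3/2$. The relevant denominator is $a_\ell-M$. It vanishes at the values $W_n$ for every $\alpha\le2$, and there the Cauchy width is of the same order as the Gaussian width $\sigma_n$.

Our results also suggest how to read the simulations. Away from the resonances, the Cauchy tail is produced by fluctuations whose probability has the same exponential order as $\gamma$. A population much smaller than the inverse of this probability should miss them and contract to a delta peak, while a population of comparable size should show either outcome. This is an interpretation; we have not proved a theorem about population dynamics.

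Outside the resonant windows we have found only the leading term of $\ln\gamma$. The functions $\Phi$ and $\Psi$ are defined by convergent limits, and we have no closed form for them. Prefactors in this regime, and non-Gaussian disorder, remain to be studied.
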